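\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}

\title{Support Recovery by the LASSO in Single Index Models\\ with Deterministic Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the design is Gaussian, the LASSO recovers the support of a single index model from order $s\log p$ observations, although it fits the wrong model. We show that the design need not be Gaussian, elliptical or even random, provided the signs of the coefficients are generic. Consider a fixed design whose rows are nearly orthogonal on the support and whose leverages are small. Its columns may be strongly correlated. We prove that the probability of signed support recovery under an unknown smooth link equals, up to $o(1)$, the same probability in an explicit Gaussian linear model on that design. For incoherent tight frames, including Hadamard type matrices, we find the exact threshold. With $s=p^{\theta+o(1)}$ coefficients of equal size and a generic support, it is $n=\{2+2(1+\sqrt\theta)^2\xi^2/c_0^2\}\,s\log p$, where $c_0$ and $\xi^2$ depend only on the link and the noise. We also treat one-bit responses and correlated sub-Gaussian designs that are not elliptical.
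\end{abstract}

\section{Introduction}

The LASSO is routinely used to select variables in problems where the response is not linear in the predictors. A standard way to study this practice is the \emph{single index model} (SIM)
\begin{equation}\label{SIM}
Y_i=f(z_i,\varepsilon_i),\qquad z=X\beta,\qquad i=1,\dots,n,
\end{equation}
where $X$ is an $n\times p$ design, $\beta$ has $s$ nonzero entries, the errors $\varepsilon_i$ are i.i.d., and $f$ is unknown. The analyst ignores $f$ and computes
\begin{equation}\label{LASSO}
\widehat\beta\in\operatorname*{arg\,min}_{\beta'\in\R^p}\ \frac1{2n}|Y-X\beta'|^2+\lambda\|\beta'\|_1 .
\end{equation}
Neykov, Liu and Cai \cite{NLC} proved that \eqref{LASSO} finds the signed support of $\beta$ once $n/(s\log p)$ is large, if the rows of $X$ are i.i.d.\ Gaussian and satisfy the irrepresentable condition. Their argument rests on the linearity condition of Li and Duan \cite{LD} and on independence properties of Gaussian projections. They asked what survives for other designs. The question matters, because genotypes are discrete and the Fourier and Hadamard matrices of signal processing are not random at all.

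No theorem can cover all designs and all $\beta$, since the mean of $Y$ might itself be a column of $X$. We therefore adopt the usual random effects convention that the signs of the coefficients are independent and equally likely. With this convention we remove the distributional assumption on the design altogether.
\begin{itemize}
\item Theorem \ref{thm:equiv} shows that, on a fixed design, the SIM and an explicit Gaussian linear model have asymptotically the same probability of signed support recovery. For odd links the linear model is $c_0X\beta+\xi\,\mathcal N(0,I)$. Neither incoherence nor irrepresentability is assumed, so the theorem transfers failures as well as successes.
\item Theorem \ref{thm:sharp} gives the exact sample size threshold on incoherent tight frames. The constant is the same for deterministic frames as for Gaussian matrices.
\item Corollary \ref{cor:rough} extends the threshold to discontinuous links. Corollary \ref{cor:random} gives the rate $s\log p$ for correlated sub-Gaussian designs.
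\end{itemize}

\subsection{Overview of Related Work}

That least squares estimates the index up to a scalar goes back to Brillinger \cite{Br} and Li and Duan \cite{LD}. For Gaussian designs, Plan and Vershynin \cite{PV} bounded the estimation error of the LASSO under \eqref{SIM}. Thrampoulidis, Abbasi and Hassibi \cite{TAH} showed that its squared error matches that in a linear model with the same $c_0$ and $\xi$. For non-Gaussian random designs, \cite{ALPV,GW,GK} give error bounds with an additional bias term, and \cite{YBL} removes the bias when the design density is known.

The idea that a generic direction can replace normality is due to Diaconis and Freedman \cite{DF} and Hall and Li \cite{HL}; see also \cite{Leeb}. Those results concern the law of a typical projection. Support recovery requires more. One must control $p$ empirical correlations simultaneously to accuracy $o(s^{-1/2})$, which is finer than the Berry--Esseen error for the index.

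In the linear model, Wainwright \cite{Wa} found the sharp LASSO threshold for Gaussian designs. Cand\`es and Plan \cite{CP} proved recovery, with unspecified constants, for incoherent fixed designs and random supports and signs. We borrow their model of generic signals. Dudeja, Sen and Lu \cite{DSL} prove universality of regularized linear regression for nearly deterministic designs with $n$ proportional to $p$, and Mesforush and Parhi \cite{MP} treat the squared error of the linear LASSO for dependent designs. A related replacement of nonlinearity by Gaussian noise is known for random feature models \cite{HuLu}. We know of no earlier result giving support recovery by \eqref{LASSO} under an unknown link on a deterministic design at the rate $s\log p$.

Our proof combines the primal dual witness of \cite{Wa}, Gaussian interpolation for maxima \cite{CCK13}, and second order Poincar\'e inequalities \cite{Ch}. See \cite{NRP} for Stein's method on the discrete cube and \cite{Ko} for maxima of Wiener functionals. The additional difficulty is that the same signs generate the nonlinear ``noise'' and the linear terms in the optimality conditions, and those linear terms may be far from Gaussian. Lemma \ref{lem:cube} separates the two.

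\subsection{Organization}

Section \ref{sec:main} states the results, and Section \ref{sec:proof} proves Theorem \ref{thm:equiv}. Section \ref{sec:num} evaluates the threshold in examples, and Section \ref{sec:disc} discusses limitations. The remaining proofs are in the appendixes.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries and Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\circ$ for the entrywise product. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. All objects may depend on $p\to\infty$. We write
\[
x\lesssim y\ \text{ if } |x|\le y(\log p)^{C}\text{ for some }C,\qquad
x\lll y\ \text{ if } |x|\le y(\log p)^{-C}\text{ for every }C,
\]
in both cases for all large $p$ and uniformly over any free indices. A quantity $x\lll1$ is called \emph{negligible}. Every negative power of $p$ is negligible.

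Fix a support $S$ of size $s$ and magnitudes $b_a>0$, $a\in S$, with $\sum_a b_a^2=1$. Let $\beta_a=\sigma_ab_a$, where $\sigma$ is uniform on $\{\pm1\}^S$ and independent of the errors. Write $X_j$ for the $j$th column of $X$, and put
\[
A=X_S\diag(b),\qquad K=AA\T,\qquad \hS=X_S\T X_S/n .
\]
Thus $z=A\sigma$ has covariance $K$. Let $\widetilde X_j$ be the residual of $X_j$ after projection on the columns indexed by $S\setminus\{j\}$. With $Z\sim\mathcal N(0,1)$ independent of $\varepsilon$, define
\begin{gather*}
\varphi(z)=\E f(z,\varepsilon),\qquad V(z)=\Var f(z,\varepsilon),\\
c_0=\E\varphi'(Z),\qquad c_2=\E\varphi''(Z),\qquad \xi^2=\Var f(Z,\varepsilon)-c_0^2 .
\end{gather*}
The Hermite expansion of $\varphi$ shows that $\xi^2\ge c_2^2/2$. We take $c_0>0$; if $c_0<0$, replace $Y$ by $-Y$. Let $\mathcal E_\lambda$ be the event that \eqref{LASSO} has a unique solution and $\sign(\widehat\beta)=\sign(\beta)$.

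\begin{assumption}[Link]\label{as:link}
The functions $\varphi$ and $V$ are smooth. There are constants $C_k$ such that, for all $z\in\R$, $k\ge0$ and $q\ge2$,
\[
|\varphi^{(k)}(z)|+|V^{(k)}(z)|\le(|z|+\log p)^{C_k},\qquad
\|f(z,\varepsilon)-\varphi(z)\|_q\le(q+|z|+\log p)^{C_0}.
\]
\end{assumption}

Only the conditional mean and variance have to be smooth. The assumption covers logistic and probit regression, polynomial links with sub-exponential errors, and $f(z,\varepsilon)=g(z+\varepsilon)$ with $g$ bounded and measurable and $\varepsilon$ Gaussian.

\subsection{Equivalence to a Linear Model on a General Design}

\begin{assumption}[Design]\label{as:design}
We have $s\le n\le p^{O(1)}$, $1/s$ is negligible, and:
\begin{itemize}
\item[(a)] $|X_{ij}|\lesssim1$, \ $b_a\lesssim s^{-1/2}$, \ and $\|\hS\|+\|\hS^{-1}\|\lesssim1$;
\item[(b)] $\max_{i,l}|K_{il}-1\{i=l\}|$ is negligible;
\item[(c)] $\max_{j}\|\widetilde X_j\|_\infty\lll\sqrt s$.
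\end{itemize}
\end{assumption}

Part (b) says that the rows of $A$ have nearly unit length and are pairwise nearly orthogonal. It is a quantitative form of the condition in \cite{DF}. Part (c) is a leverage condition, of the kind needed for normal approximation even in the linear model.

The comparison model is
\begin{equation}\label{surrogate}
Y^\circ=m+c_0X\beta+W,\qquad W\sim\mathcal N(0,\Omega)\text{ independent of }\sigma,
\end{equation}
where
\[
m_i=\E\varphi(\sqrt{K_{ii}}\,Z),\qquad
\Omega=\Big(\xi^2-\frac{c_2^2}2\Big)I+\frac{c_2^2}2\,Q,\qquad
Q=\sum_{a\ne a'}(A_a\circ A_{a'})(A_a\circ A_{a'})\T .
\]
If $\varphi$ is odd, then $m=0$ and $\Omega=\xi^2I$. Let $\mathcal E^\circ_\lambda$ be the event $\mathcal E_\lambda$ with $Y^\circ$ in place of $Y$.

\begin{theorem}\label{thm:equiv}
Let Assumptions \ref{as:link} and \ref{as:design} hold. Suppose that $n/s$, $\max_j n/|\widetilde X_j|^2$ and $(\xi^2-c_2^2/2)^{-1}$ are all $\lesssim1$. Then for every sequence $0<\lambda\lesssim s^{-1/2}$,
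\[
\P(\mathcal E_\lambda)-\P(\mathcal E^\circ_\lambda)\to0 .
\]
\end{theorem}

The condition on $n/s$ includes the critical regime $n\asymp s\log p$. For a fixed link, the last condition excludes only noiseless polynomials of degree at most two. The theorem follows from a comparison that needs none of these three conditions and is not specific to the LASSO. Call $u\in\R^n$ \emph{diffuse} if $|u|^2\lesssim s/n$ and $\|u\|_\infty\lll s/n$.

\begin{proposition}\label{prop:max}
Let Assumptions \ref{as:link} and \ref{as:design}(a),(b) hold. For $j\le N\le p^{O(1)}$, let $u_j$ be diffuse, let $|g_j|\lesssim1$, and let $\nu_j\in\R$ be arbitrary. Put
\[
M(y)=\max_{j\le N}\{\ip{u_j}{y}+\ip{g_j}{\sigma}+\nu_j\}.
\]
Then for every fixed $k$, with $\epsilon=(\log p)^{-k}$,
\[
\P\{M(Y)\le0\}\le\P\{M(Y^\circ)\le\epsilon\}+o(1).
\]
The same holds with $Y$ and $Y^\circ$ interchanged.
\end{proposition}

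\begin{remark}
Some genericity of $\beta$ is unavoidable. Take $f(z,\varepsilon)=\varphi(z)+\varepsilon$ with $\varphi$ bounded, fix one sign pattern, and append the column $\varphi(X\beta)$ to $X$. Parts (a) and (b) of Assumption \ref{as:design} still hold. For that pattern the data also follow a linear model with one variable, so the support is not identifiable.
\end{remark}

\subsection{Sharp Threshold for Incoherent Frames}

We now let $S$ be random as well, and impose conditions only on the full matrix $X$.

\begin{assumption}[Frame]\label{as:frame}
Let $\Xi=X\circ X-\one\one\T$. For some negligible $\delta$:
\begin{itemize}
\item[(a)] $|X_j|^2=n$ for all $j$, \ $|X_{ij}|\lesssim1$, \ and $\sum_{i,j}X_{ij}^4=O(np)$;
\item[(b)] $\max_{j\ne l}|\ip{X_j}{X_l}|\le\delta n$ \ and $\|XX\T/p-I\|\le\delta$;
\item[(c)] $\|\Xi\|^2\le\delta np$ \ and $|\Xi\one|=O(p)$.
\end{itemize}
\end{assumption}

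Every $\pm1$ matrix with orthogonal rows and negligible coherence qualifies, since then $\Xi=0$. One example is almost every choice of $n$ rows of a Walsh--Hadamard matrix, when $1/n$ is negligible. An explicit example is the dual BCH matrix with entries $(-1)^{\operatorname{Tr}(ax+a'x^3)}$, whose rows are indexed by the nonzero $x$ in a finite field of characteristic two and whose columns are indexed by the pairs $(a,a')$. A Gaussian matrix with normalized columns also qualifies with probability tending to one, if $1/n$ and $n/p$ are negligible.

\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{as:link} and \ref{as:frame} hold, and let $c_0$ and $\xi$ converge to positive finite limits, denoted by the same symbols. Let $S$ be a uniformly random set of size $s$, independent of the signs and errors, and let $b_a=s^{-1/2}$. Suppose that $1/s$ is negligible and
\[
\frac{\log s}{\log p}\to\theta\in[0,1),\qquad \frac n{s\log p}\to\alpha\in(0,\infty].
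\]
Apply \eqref{LASSO} to the centered response $Y-\bar Y\one$, and put
\[
\alpha^*=2+2(1+\sqrt\theta)^2\,\frac{\xi^2}{c_0^2}.
\]
\begin{itemize}
\item[i.] If $\alpha>\alpha^*$, there is a nonempty open interval of constants $\ell$ for which $\P(\mathcal E_{\ell/\sqrt s})\to1$.
\item[ii.] If $\alpha<\alpha^*$, then $\P(\mathcal E_\lambda\text{ holds for some }\lambda>0)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
If the experimenter randomly permutes the columns of the frame and randomizes their signs, the theorem holds for every fixed $\beta$ with $s$ entries equal to $\pm s^{-1/2}$. The order $s\log p$ cannot be improved by any method. Indeed, for bounded $\varphi$ and additive Gaussian noise each observation carries $O(1)$ information, so Fano's inequality requires $n\ge c\,s\log(p/s)$ on every design.
\end{remark}

\subsubsection{Discontinuous Links}

Smoothness of $\varphi$ can be exchanged for a vanishing perturbation of the magnitudes.

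\begin{corollary}\label{cor:rough}
Let $X$, $S$, $s$ and $n$ be as in Theorem \ref{thm:sharp}, with $X_{ij}=\pm1$. Let $\beta_a=(\sigma_a+\tau g_a)/\sqrt s$ on $S$, where $\tau=(\log p)^{-2}$ and the $g_a$ are independent standard normal variables. Let $Y_i=f((X\beta)_i)$, where $f$ is a fixed function of bounded variation with $c_0=\E Zf(Z)>0$. Then i.\ and ii.\ hold with $\xi^2=\Var f(Z)-c_0^2$. In particular, for $f=\sign$,
\[
\alpha^*=2+(\pi-2)(1+\sqrt\theta)^2 .
\]
\end{corollary}

\subsection{Correlated Non-Gaussian Designs}

The next result is the counterpart of the main theorem of \cite{NLC} without normality. Here $\|\cdot\|_{\infty,\infty}$ is the largest absolute row sum of a matrix.

\begin{corollary}\label{cor:random}
Let the link be fixed and satisfy Assumption \ref{as:link}. Let $1/s$ be negligible, and let $b_0s^{-1/2}\le b_a\lesssim s^{-1/2}$. Let the rows of $X$ be i.i.d.\ copies of a centered vector $\mathsf x$ with covariance $\Sigma$, independent of the signs and errors. Suppose that, for positive constants $b_0,\kappa,D$:
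\begin{itemize}
\item[(a)] $\|\ip{\mathsf x}{w}\|_{\psi_2}\le D|w|$ for every $j$ and every $w$ supported on $S\cup\{j\}$;
\item[(b)] $\|\Sigma_{S^cS}\Sigma_{SS}^{-1}\|_{\infty,\infty}\le1-\kappa$ and $\|\Sigma_{SS}^{-1}\|_{\infty,\infty}\le D$;
\item[(c)] $n\,\P(|\sum_ab_a^2\mathsf x_a^2-1|>\delta)\to0$ for some negligible $\delta$;
\item[(d)] either $\varphi$ is odd, or $\mathsf x$ and $-\mathsf x$ have the same law.
\end{itemize}
Then there are constants $\ell,C$ such that $\P(\mathcal E_{\ell/\sqrt s})\to1$ whenever $Cs\log p\le n\le p^{O(1)}$.
\end{corollary}

Condition (c) is automatic for predictors with values $\pm1$. Beyond (a)--(d), the dependence among the predictors is arbitrary.

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:proof}

\subsection{Comparing Maxima}

For $x\in\R^N$ put
\[
\Phi(x)=\exp\Big(-\sum_je^{x_j}\Big),\qquad \pi_j(x)=\frac{e^{x_j}}{\sum_le^{x_l}} .
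\]
Direct differentiation gives $\sum_j|\partial_j\Phi|\le1$ and $\sum_{j,l}|\partial_{jl}\Phi|\le1$. We need a Taylor bound that stays useful when some coordinates make large jumps.

\begin{lemma}\label{lem:taylor}
For all $x,d\in\R^N$,
\[
\sum_j\Big|\partial_j\Phi(x+d)-\partial_j\Phi(x)-\sum_l\partial_{jl}\Phi(x)d_l\Big|\le C\sum_l\{\pi_l(x)+\pi_l(x+d)\}d_l^2 .
\]
\end{lemma}

The proofs of this lemma and of Lemma \ref{lem:indep} are in Appendix \ref{app:aux}.

Let $F$ be a centered random vector, and let $G\sim\mathcal N(0,\Cov F)$ be independent of $F$ and of another random vector $\eta$. Put $x=\eta+\sqrt\tau F+\sqrt{1-\tau}\,G$. Differentiation in $\tau$ and Gaussian integration by parts give
\begin{equation}\label{interp}
\E\Phi(\eta+F)-\E\Phi(\eta+G)=\frac12\int_0^1\Big\{\sum_j\frac{\E F_j\partial_j\Phi(x)}{\sqrt\tau}-\sum_{j,l}\E F_jF_l\;\E\partial_{jl}\Phi(x)\Big\}d\tau .
\end{equation}
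The same computation shows that, for centered Gaussian vectors $G,G'$ and fixed $\eta$,
\begin{equation}\label{gg}
|\E\Phi(\eta+G)-\E\Phi(\eta+G')|\le\max_{j,l}|\E G_jG_l-\E G_j'G_l'| .
\end{equation}

\begin{lemma}\label{lem:indep}
Let $n,N\le p^{O(1)}$. Let $e_1,\dots,e_n$ be independent and centered, with $\|e_i\|_{4\log p}\lesssim1$. Let $F_j=\ip{u_j}{e}$, where $|u_j|\lesssim1$ and $\|u_j\|_\infty\lll1$. Then $|\E\Phi(\eta+F)-\E\Phi(\eta+G)|\lll1$, uniformly over fixed $\eta$.
\end{lemma}

For a function $F$ on $\{\pm1\}^S$, let $D_aF$ be half the difference between its values at $\sigma_a=1$ and $\sigma_a=-1$. Let $DF$ be the vector of these derivatives. Let $D^2F=(D_aD_{a'}F)_{a,a'}$, a symmetric matrix with zero diagonal. We use the moment inequality \cite{BBLM}
\begin{equation}\label{poincare}
\|F-\E F\|_q\le C\sqrt q\,\big\||DF|\big\|_q,\qquad q\ge2 .
\end{equation}

\begin{lemma}\label{lem:cube}
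Let $F_1,\dots,F_N$ be functions of $\sigma$ with $\E F_j=0$ and $\E DF_j=0$, and let $\eta_j=\nu_j+\ip{g_j}{\sigma}$. Suppose that for all $j$ and $\sigma$, and some $\Lambda\ge1$,
\[
\max\{|g_j|,\ |DF_j|,\ \|D^2F_j\|_F\}\le\Lambda,\qquad \|D^2F_j\|\le h .
\]
Then $|\E\Phi(\eta+F)-\E\Phi(\eta+G)|\le Ch\Lambda^2\sqrt{\log(2Ns)}$.
\end{lemma}

\begin{proof}
Obtain $U_j$ from $F_j$ by dividing each Walsh coefficient of degree $k$ by $k$. Then $\E F_j\Psi=\E\ip{DU_j}{D\Psi}$ for every function $\Psi$. If $P_\rho$ is the noise operator, which multiplies degree $k$ by $\rho^k$, then
\[
DU_j=\int_0^1P_\rho DF_j\,d\rho,\qquad D^2U_j=\int_0^1\rho\,P_\rho D^2F_j\,d\rho .
\]
Since $P_\rho$ is an average, $U_j$ satisfies the hypotheses placed on $F_j$.

Put $\Gamma_{jl}=\ip{DU_j}{DF_l}$, so that $\E\Gamma_{jl}=\E F_jF_l$. The product rule
\[
D_a(\Psi\Psi')=\Psi D_a\Psi'+\Psi'D_a\Psi-2\sigma_aD_a\Psi\,D_a\Psi'
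\]
gives $|D\Gamma_{jl}|\le4h\Lambda$. Also, for each fixed $w$, the function $\ip{DU_j}{w}$ is centered and its gradient has norm at most $h|w|$. Apply \eqref{poincare} with $q=2\log(2Ns)$. This yields
\begin{equation}\label{three}
\E\max_{j,l}|\Gamma_{jl}-\E\Gamma_{jl}|+\E\max_{j,l}|\ip{DU_j}{g_l}|+\Lambda\,\E\max_{j,a}|D_aU_j|\le Ch\Lambda\sqrt{\log(2Ns)} .
\end{equation}

Let $x$ be as in \eqref{interp}, and let $x^{(a)}$ be its value after $\sigma_a$ is flipped. Then $x_l-x_l^{(a)}=2\sigma_ad_{al}$, where $d_{al}=\sqrt\tau D_aF_l+g_{la}$. By Lemma \ref{lem:taylor},
\[
D_a\{\partial_j\Phi(x)\}=\sum_l\partial_{jl}\Phi(x)d_{al}+R_{aj},\qquad
\sum_j|R_{aj}|\le C\sum_l\{\pi_l(x)+\pi_l(x^{(a)})\}d_{al}^2 .
\]
Therefore
\[
\sum_j\E F_j\partial_j\Phi(x)=\sum_{j,l}\E\big[\partial_{jl}\Phi(x)\{\sqrt\tau\,\Gamma_{jl}+\ip{DU_j}{g_l}\}\big]+\sum_{a,j}\E[D_aU_j\,R_{aj}] .
\]
Neither $d_{al}$ nor $\max_j|D_aU_j|$ depends on $\sigma_a$. When bounding the last sum we may thus replace $\pi_l(x^{(a)})$ by $\pi_l(x)$ under the expectation. Since $\sum_l\pi_l(x)=1$ and $\sum_ad_{al}^2\le4\Lambda^2$, that sum is at most $C\Lambda^2\,\E\max_{j,a}|D_aU_j|$ in absolute value. Insert these bounds and \eqref{three} into \eqref{interp}, and integrate $\tau^{-1/2}$.
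\end{proof}

\subsection{Verifying the Conditions for a Single Index Model}

Let $\chi$ be a smooth function with values in $[0,1]$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Replace $f(z,\varepsilon)$ by $\chi(z/\log p)f(z,\varepsilon)$. Each $z_i$ is sub-Gaussian with variance proxy $K_{ii}\le2$. Hence $Y$ changes with probability smaller than any power of $p$, and $m,c_0,c_2,\xi^2$ change by less than any power of $p$. By \eqref{gg} and the Lipschitz bound on $\Phi$, such changes do not affect what follows. After this truncation, each $\psi\in\{\varphi,\varphi',\varphi^2,V\}$ has a representation
\begin{equation}\label{fourier}
\psi(z)=\int\widehat\psi(t)e^{\mathrm itz}dt,\qquad \int(1+|t|)^k|\widehat\psi(t)|\,dt\lesssim1\quad\text{for every }k .
\end{equation}
Assumption \ref{as:design}(a) gives $|A_{ia}|\lesssim s^{-1/2}$ and $\|A\|^2\lesssim n/s$.

\begin{lemma}\label{lem:smooth}
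If $\psi$ satisfies \eqref{fourier} and $F=\sum_iu_i\psi(z_i)$, then for every $\sigma$,
\[
|DF|+\|D^2F\|_F\lesssim\sqrt{n/s}\,|u|,\qquad \|D^2F\|\lesssim(n/s)\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $B_{ia}=\sigma_a(1-e^{-2\mathrm it\sigma_aA_{ia}})/2$. Then, exactly,
\[
D_ae^{\mathrm itz_i}=e^{\mathrm itz_i}B_{ia},\qquad D_aD_{a'}e^{\mathrm itz_i}=e^{\mathrm itz_i}B_{ia}B_{ia'}\quad(a\ne a').
\]
We have $|B_{ia}|\le|tA_{ia}|$ and $|B_{ia}-\mathrm itA_{ia}|\le t^2A_{ia}^2$. So the rows of $B$ have norm at most $2|t|$, and
\[
\|B\|\le|t|\,\|A\|+t^2\|A\circ A\|_F\lesssim(1+t^2)\sqrt{n/s}.
\]
Let $\tilde u_i=u_ie^{\mathrm itz_i}$. Frequency $t$ contributes $B\T\tilde u$ to $DF$, and the off-diagonal part of $B\T\diag(\tilde u)B$ to $D^2F$. The latter has operator norm at most $2\|B\|^2\|u\|_\infty$ and Frobenius norm at most $2|t|\,\|B\|\,|u|$. Integrate using \eqref{fourier}.
\end{proof}

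Let $L_{ia}=\E\sigma_a\varphi(z_i)$, and let $r=\varphi(z)-\E\varphi(z)-L\sigma$ be the nonlinear part of the mean vector. The next lemma is proved in Appendix \ref{app:mom}. It shows that $r$ is white noise except for its quadratic component.

\begin{lemma}\label{lem:mom}
For $\psi$ as in \eqref{fourier}, we have $\E\psi(z_i)-\E\psi(\sqrt{K_{ii}}Z)\lesssim1/s$ and $\E\psi(z_i)-\E\psi(Z)\lll1$. Moreover,
\[
\|L-c_0A\|^2\lll n/s,\qquad \|\Cov(r)+\E V(Z)\,I-\Omega\|\lll n/s .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $x(y)$ be the vector whose largest entry is $M(y)$. We first show that
\begin{equation}\label{smoothcomp}
\E\Phi\{x(Y)\}-\E\Phi\{x(Y^\circ)\}\lll1 .
\end{equation}
Write $Y=\E\varphi(z)+L\sigma+r+e$, where $e=Y-\varphi(z)$. We replace the terms in three steps.

\emph{Step 1: the errors.} Given $\sigma$, Lemma \ref{lem:indep} replaces $(\ip{u_j}{e})_j$ by a Gaussian vector with covariance $\sum_iu_{ji}u_{li}V(z_i)$. Apply Lemma \ref{lem:smooth} with the weights $u_j\circ u_l$, then \eqref{poincare} and Lemma \ref{lem:mom}. This gives
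\begin{equation}\label{varconc}
\E\max_{j,l}\Big|\sum_iu_{ji}u_{li}V(z_i)-\E V(Z)\ip{u_j}{u_l}\Big|\lll s/n .
\end{equation}
By \eqref{gg}, we may therefore use a Gaussian vector independent of $\sigma$, with covariance $\E V(Z)\ip{u_j}{u_l}$.

\emph{Step 2: the nonlinearity.} Condition on that vector. Apply Lemma \ref{lem:cube} to $F_j=\ip{u_j}{r}$, with $g_j+L\T u_j$ in place of $g_j$. Since $u_j$ is diffuse, Lemma \ref{lem:smooth} gives $\Lambda\lesssim1$ and $h\lll1$. So $r$ may be replaced by an independent Gaussian vector with the same covariance.

\emph{Step 3: the parameters.} By Lemma \ref{lem:mom} and \eqref{gg}, the total Gaussian noise may now be replaced by $W$. Replacing $\E\varphi(z)$ by $m$ moves each coordinate by $\lesssim\|u_j\|_1/s\lesssim s^{-1/2}$. Replacing $L$ by $c_0A$ moves it by $\ip{(L-c_0A)\T u_j}{\sigma}$, whose expected maximum in absolute value is negligible by Hoeffding's inequality. This proves \eqref{smoothcomp}.

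The hypotheses are preserved if all coordinates are shifted by $-\epsilon/2$ and then multiplied by $4\log(Np)/\epsilon$. After this change, $\Phi\ge1-1/p$ on $\{M\le0\}$ and $\Phi\le e^{-p^2}$ on $\{M>\epsilon\}$. The proposition follows from \eqref{smoothcomp}.
\end{proof}

\subsection{Verifying Dual Feasibility and Sign Consistency}\label{sec:kkt}

Put $\ell=\sqrt s\,\lambda$. For $j\notin S$ and $a\in S$ define
\begin{align*}
u_j&=\sqrt s\,\widetilde X_j/n, & T_j&=\ip{u_j}{Y}+\ell\ip{w_j}{\sigma},\qquad w_j=\hS^{-1}X_S\T X_j/n,\\
u_a&=\sqrt s\,\widetilde X_a/|\widetilde X_a|^2, & \check\beta_a&=\ip{u_a}{Y}-\ell(\hS^{-1}\sigma)_a .
\end{align*}
Here $\check\beta/\sqrt s$ is the only vector supported on $S$ that can solve \eqref{LASSO} with signs $\sigma$, and $T_j/\ell$ is its dual variable. By the optimality conditions \cite{Wa},
\begin{equation}\label{kkt}
\{\mathcal M<0\}\subset\mathcal E_\lambda\subset\{\mathcal M\le0\},\qquad
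\mathcal M=\max\Big\{\max_{j\notin S}|T_j|-\ell,\ \max_{a\in S}(-\sigma_a\check\beta_a)\Big\}.
\end{equation}
Since $|\widetilde X_a|^2=n/(\hS^{-1})_{aa}$, Assumption \ref{as:design} makes all the vectors $u_j,u_a$ diffuse and gives $|w_j|\lesssim1$.

The products $\sigma_a\check\beta_a$ are not of the form allowed in Proposition \ref{prop:max}. However, whenever $|\check\beta_a|\le R$,
\begin{equation}\label{switch}
-\sigma_a\check\beta_a=\max\{-\check\beta_a-R(1-\sigma_a),\ \check\beta_a-R(1+\sigma_a)\}.
\end{equation}
We have $0\preceq Q\preceq K\circ K$, so $\|\Omega\|\lesssim n/s$. Gaussian and Hoeffding tail bounds then give $R_0\lesssim1$ such that, under \eqref{surrogate}, $\max_a|\check\beta_a-\ip{u_a}{m}|\le R_0-1$ with probability tending to one. By Proposition \ref{prop:max}, the bound $R_0$ holds with probability tending to one under \eqref{SIM} as well.

In the expression $\check\beta_a=\ip{u_a}{m}+(\check\beta_a-\ip{u_a}{m})$, clip the constant $\ip{u_a}{m}$ to $[-R_0-1,R_0+1]$. On the event above this does not change the sign of $\check\beta_a$. Now use \eqref{switch} with $R=2R_0+1$. We obtain a maximum $M(\cdot)$ of the form in Proposition \ref{prop:max} which, in both models, has the same sign as $\mathcal M$ with probability tending to one.

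Nazarov's inequality \cite{CCK17} states that if $G_1,\dots,G_N$ are jointly Gaussian with standard deviations at least $v$, then $\max_jG_j$ lies in any interval of length $\epsilon$ with probability at most $C\epsilon\sqrt{\log(2N)}/v$. Given $\sigma$, the terms of $M(Y^\circ)$ are Gaussian with variances at least $(\xi^2-c_2^2/2)\min_j|u_j|^2$. Under the hypotheses of Theorem \ref{thm:equiv}, this is at least a fixed negative power of $\log p$. So $\P\{|M(Y^\circ)|\le2\epsilon\}\to0$ for $\epsilon=(\log p)^{-k}$ with $k$ large. By \eqref{kkt} and Proposition \ref{prop:max},
\[
\P\{M(Y^\circ)\le-2\epsilon\}-o(1)\le\P(\mathcal E_\lambda)\le\P\{M(Y^\circ)\le\epsilon\}+o(1).
\]
Both ends equal $\P(\mathcal E^\circ_\lambda)+o(1)$. This proves Theorem \ref{thm:equiv}. \qed

\begin{remark}\label{rem:transfer}
If $\ip{u_a}{m}\lesssim1$, no clipping is needed. Let $\mathcal M^\circ$ denote $\mathcal M$ computed from $Y^\circ$. Under Assumptions \ref{as:link} and \ref{as:design} alone, we then have $\P(\mathcal M\le x)\le\P(\mathcal M^\circ\le x+\epsilon)+o(1)$, and the reverse, for all fixed $\ell,x\in\R$ and $\epsilon>0$.
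\end{remark}

\section{Numerical Illustration}\label{sec:num}

The table evaluates $\alpha^*$ at $\theta=1/2$, the sparsity used in the simulations of \cite{NLC}. The second and third models are taken from that paper. The entries are computed from the formula; we have run no simulations.

\begin{center}
\begin{tabular}{lccc}
\hline
Model & $c_0$ & $\xi^2$ & $\alpha^*$\\
\hline
$z+\mathcal N(0,1)$ & $1$ & $1$ & $7.83$\\
$z+\sin z+\mathcal N(0,1)$ & $1+e^{-1/2}$ & $(3-e^{-2})/2-e^{-1}$ & $4.40$\\
$z^3+\mathcal N(0,1)$ & $3$ & $7$ & $6.53$\\
$\sign z$ (Corollary \ref{cor:rough}) & $\sqrt{2/\pi}$ & $1-2/\pi$ & $5.33$\\
\hline
\end{tabular}
\end{center}

\section{Discussion}\label{sec:disc}

The robustness of the LASSO to an unknown link does not depend on normality of the predictors. For generic signs it follows from geometric conditions on the design, and on incoherent tight frames it holds with no loss even in the constant. On a general design the link leaves two further traces: an offset $m$ caused by unequal row lengths, and the covariance $Q$ caused by its quadratic component.

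The results have limits. They hold for most sign patterns, not for all. They require the sparsity to exceed every power of $\log p$, and the smoothness and tail conditions of Assumption \ref{as:link} are stronger than the fourth moment condition used for Gaussian designs in \cite{NLC}. As there, $c_0$ must be nonzero, possibly after a transformation of the response. The constant $\alpha^*$ is the threshold of the LASSO, and other procedures may have smaller ones. We have not treated multi-index models or the data-driven choice of $\lambda$.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
For $\tau\in[0,1]$ put $w(\tau)=\sum_le^{x_l+\tau d_l}$, $\pi_l(\tau)=\pi_l(x+\tau d)$ and $v(\tau)=\sum_l\pi_l(\tau)d_l^2$. The second derivative of $\partial_j\Phi(x+\tau d)$ in $\tau$ is
\[
-\pi_jwe^{-w}\{(d_j-w')^2-w''\}.
\]
Since $(w')^2\le w^2v$ and $w''=wv$, the absolute values sum to at most $we^{-w}(2+2w^2+w)v\le Cv$. It suffices to show that $\int_0^1v\le4E$, where $E=v(0)+v(1)$.

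The function $\psi=\log w$ is convex and $v=\psi''+(\psi')^2$. By Jensen's inequality $(\psi')^2\le E$ at both endpoints, and hence throughout. So $\Delta=\psi(1)-\psi(0)$ satisfies $\Delta^2\le E$. Now $d_l-\Delta=\log\{\pi_l(1)/\pi_l(0)\}$, and the logarithmic mean is at most the arithmetic mean. Therefore
\[
\int_0^1\psi''=\sum_l\{\pi_l(1)-\pi_l(0)\}(d_l-\Delta)\le\frac12\sum_l\{\pi_l(1)+\pi_l(0)\}(d_l-\Delta)^2\le3E .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Let $e'$ be an independent copy of $e$, and put $\Delta_i=e_i-e_i'$. Let $x$ be as in \eqref{interp}, and let $x^{(i)}$ be its value when $e_i$ and $e_i'$ are swapped. By exchangeability,
\[
\E F_j\partial_j\Phi(x)=\frac12\sum_iu_{ji}\,\E\,\Delta_i\{\partial_j\Phi(x)-\partial_j\Phi(x^{(i)})\}.
\]
Sum over $j$ and apply Lemma \ref{lem:taylor}. The main term is $\sqrt\tau\sum_{j,l}\E[\partial_{jl}\Phi(x)\Gamma_{jl}]$, where $\Gamma_{jl}=\frac12\sum_i\Delta_i^2u_{ji}u_{li}$ has mean $\E F_jF_l$. Using exchangeability again to replace $\pi_l(x^{(i)})$ by $\pi_l(x)$, the remainder is at most
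\[
C\max_j\|u_j\|_\infty\;\E\sum_l\pi_l(x)\sum_i|\Delta_i|^3u_{li}^2\le C\max_j\|u_j\|_\infty\max_l|u_l|^2\;\E\max_i|\Delta_i|^3\lll1 .
\]
The Marcinkiewicz--Zygmund inequality gives $\|\Gamma_{jl}-\E\Gamma_{jl}\|_{\log p}\lesssim|u_j\circ u_l|\lll1$. Hence $\E\max_{j,l}|\Gamma_{jl}-\E\Gamma_{jl}|\lll1$, and \eqref{interp} finishes the proof.
\end{proof}

\section{Moments of the Nonlinear Part}\label{app:mom}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
\emph{Means.} We have $\E e^{\mathrm itz_i}=\prod_a\cos(tA_{ia})$, and this differs from $e^{-t^2K_{ii}/2}$ by at most $t^4\sum_aA_{ia}^4\lesssim t^4/s$. The first two claims follow from \eqref{fourier} and Assumption \ref{as:design}(b).

\emph{Linear part.} We have $\E\sigma_ae^{\mathrm itz_i}=\mathrm i\sin(tA_{ia})\prod_{a'\ne a}\cos(tA_{ia'})$. Since $|\sin x-x\cos x|\le|x|^3$,
\[
L_{ia}-A_{ia}\E\varphi'(z_i)\lesssim s^{-3/2}.
\]
These errors form a matrix of squared Frobenius norm $\lesssim n/s^2$. Also $\E\varphi'(z_i)-c_0\lll1$. Hence $\|L-c_0A\|^2\lll n/s$.

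\emph{Diagonal of the covariance.} By the above, $\E r_i^2=\Var\varphi(z_i)-\sum_aL_{ia}^2$ differs negligibly from $\Var\varphi(Z)-c_0^2=\xi^2-\E V(Z)$. Moreover
\[
Q_{il}=K_{il}^2-\sum_aA_{ia}^2A_{la}^2,
\]
so $Q_{ii}-1\lll1$. The diagonal of $\Cov(r)+\E V(Z)I-\Omega$ is therefore negligible.

\emph{Off-diagonal entries.} Fix $i\ne l$. For frequencies $t,t'$ put
\[
g(\rho)=\prod_ag_a(\rho),\qquad g_a(\rho)=\cos(tA_{ia})\cos(t'A_{la})-\rho\sin(tA_{ia})\sin(t'A_{la}).
\]
The coefficient of $\rho^k$ in $g$ is the expected product of the degree $k$ Walsh components of $e^{\mathrm itz_i}$ and $e^{\mathrm it'z_l}$. Hence
\[
\E r_ir_l=\iint\widehat\varphi(t)\widehat\varphi(t')\{g(1)-g(0)-g'(0)\}\,dt\,dt' ,
\]
and the expression in braces has modulus at most one by the Cauchy--Schwarz inequality. Put $T=1+|t|+|t'|$. By \eqref{fourier}, the region $T>s^{1/10}$ contributes $\lesssim s^{-2}$.

Let $T\le s^{1/10}$ and $\rho\in[0,1]$. Taylor expansion gives
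\begin{align*}
\log g_a(\rho)+\tfrac12(t^2A_{ia}^2+t'^2A_{la}^2)+\rho\,tt'A_{ia}A_{la}&\lesssim T^4/s^2,\\
y_a-tt'A_{ia}A_{la}&\lesssim T^4/s^2,
\end{align*}
where $y_a=\sin(tA_{ia})\sin(t'A_{la})/g_a(\rho)$. Sum over $a$ and use Assumption \ref{as:design}(b). We get
\[
g(\rho)-e^{-(t^2+t'^2)/2}\lll T^4,\qquad
\Big(\sum_ay_a\Big)^2-\sum_ay_a^2-t^2t'^2Q_{il}\lll T^8/s .
\]
Now $g''=g\{(\sum_ay_a)^2-\sum_ay_a^2\}$, $|g|\le1$, and $Q_{il}\lesssim K_{il}^2+1/s$. Therefore
\[
g''(\rho)-t^2t'^2e^{-(t^2+t'^2)/2}Q_{il}\lll T^8(K_{il}^2+1/s).
\]
Use $g(1)-g(0)-g'(0)=\int_0^1(1-\rho)g''(\rho)\,d\rho$ and $\int\widehat\varphi(t)t^2e^{-t^2/2}dt=-c_2$. Restoring the region $T>s^{1/10}$ again costs $\lesssim s^{-2}$, and we obtain
\[
\E r_ir_l-\tfrac12c_2^2Q_{il}\lll K_{il}^2+1/s .
\]
Finally, $\sum_lK_{il}^2\le\|K\|K_{ii}\lesssim n/s$. The operator norm of a symmetric matrix is at most its largest absolute row sum, which completes the proof.
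\end{proof}

\section{Incoherent Frames}\label{app:frame}

Assume the hypotheses of Theorem \ref{thm:sharp}. Then $n\le p$, $s/n=O(1/\log p)$, and
\[
\Delta_0=\delta+s/p+\max_{i,j}|X_{ij}|/\sqrt n
\]
is negligible and at least $n^{-1/2}$. Put $x_j=X_j/\sqrt n$, and let $\mathrm e_i$ denote the coordinate vectors. Draw $S=\{J_1,\dots,J_s\}$ one index at a time, and write $\E_t$ for expectation given the first $t$ draws. Let $R_t$ be the projection orthogonal to $x_{J_1},\dots,x_{J_t}$, and put $\gamma_t=1-t/n$.

We use Freedman's inequality: a martingale with increments bounded by $a$ and predictable variance at most $v$ stays within $C(\sqrt{vx}+ax)$ of its start, with probability at least $1-2e^{-x}$. The same bound for sums sampled without replacement is Bernstein's inequality \cite{Ho}.

\begin{lemma}\label{lem:local}
With probability $1-O(p^{-5})$, for all $t\le s$, all $i$, and all $j,l\notin\{J_1,\dots,J_t\}$,
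\[
|\ip{x_j}{R_tx_l}-\gamma_t1\{j=l\}|+|\ip{\mathrm e_i}{R_tx_j}|\le C\Delta_0 .
\]
\end{lemma}

\begin{proof}
Consider the pairs $(x,y)$ of the form $(x_j,x_l)$ or $(\mathrm e_i,x_j)$. Call a pair \emph{alive} until one of its columns is drawn. Put $H_t=\ip{x}{R_ty}/\gamma_t-1\{x=y\}$, so that $|H_0|\le\Delta_0$. Then
\[
H_{t+1}-H_t=\frac1{\gamma_{t+1}}\Big\{\frac{\ip{x}{R_ty}}{n\gamma_t}-q(J_{t+1})\Big\},\qquad
q(k)=\frac{\ip{x}{R_tx_k}\ip{x_k}{R_ty}}{|R_tx_k|^2}.
\]
Suppose that $|H_t|\le\Delta$ for all living pairs, where $\Delta_0\le\Delta=O(\Delta_0)$. For undrawn $k$ we then have $|R_tx_k|^2=\gamma_t\{1+O(\Delta)\}$. Drawn columns are annihilated by $R_t$, so
\[
\sum_{k\text{ undrawn}}R_tx_kx_k\T R_t=\frac pn\,R_t\,\frac{XX\T}p\,R_t .
\]
By Assumption \ref{as:frame}(b) and the Cauchy--Schwarz inequality,
\[
\E_t\,q(J_{t+1})=\frac{\ip{x}{R_ty}}{n\gamma_t}+O(\Delta/n).
\]
Set the increment of $H$ to zero at and after the draw that kills the pair. At most two values of $k$ kill it, and $|q|\le1$, so this changes the conditional mean by $O(1/p)=O(\Delta/s)$. For all other $k$, we have $|q(k)|\le C\Delta|\ip{x_k}{R_ty}|\le C\Delta^2$. The modified increments thus have conditional mean $O(\Delta/s)$, size $O(\Delta^2)$ and conditional variance $O(\Delta^2/n)$.

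Split the draws into $k_0$ consecutive blocks of nearly equal length. In the $k$th block take $\Delta=2^k\Delta_0$, and stop at the first time a living pair has $|H_t|>\Delta$. By Freedman's inequality and a union bound, with probability $1-O(p^{-5})$ every pair moves within the block by at most
\[
C\Big(\frac\Delta{k_0}+\Delta\sqrt{\frac{s\log p}{k_0n}}+\Delta^2\log p\Big).
\]
This is less than $\Delta/2$ if $k_0$ is a large constant. By induction, every living pair enters the block with $|H_t|\le\Delta/2$, so stopping never occurs.
\end{proof}

\begin{lemma}\label{lem:gram}
In probability, $\|\hS-I\|\to0$.
\end{lemma}

\begin{proof}
Gram--Schmidt gives $\hS=U\T U$ with $U$ upper triangular. By Lemma \ref{lem:local}, the diagonal entries of $U$ tend to one uniformly. Let $\omega_t$ be the $t$th column of the strictly upper triangular part. It lists the coordinates of $(I-R_{t-1})x_{J_t}$ in an orthonormal basis. Set $\omega_t=0$ if the bound of Lemma \ref{lem:local} fails at time $t-1$. Then, for a constant $C_1$,
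\[
|\omega_t|^2\le s/n+C\Delta_0\le\kappa:=C_1/\log p,\qquad \E_{t-1}\omega_t\omega_t\T\preceq(2/n)I .
\]
We follow Ahlswede and Winter \cite{AW}. Choose $\vartheta$ with $e^{\vartheta\kappa}=\log p$. Then $e^{\vartheta\omega_t\omega_t\T}\preceq I+\kappa^{-1}(\log p)\omega_t\omega_t\T$. Iterating the Golden--Thompson inequality gives
\[
\E\operatorname{tr}\exp\Big(\vartheta\sum_t\omega_t\omega_t\T\Big)\le s\exp\Big(\frac{2s\log p}{n\kappa}\Big)\le p^3 .
\]
Since $\vartheta/\log p\to\infty$, it follows that $\|\sum_t\omega_t\omega_t\T\|\to0$ in probability.
\end{proof}

Define $u_j$ as in Section \ref{sec:kkt}. For every $j\le p$, let $h_j\in\R^S$ have entries $h_{ja}=\ip{x_j}{x_a}1\{a\ne j\}$. Let $S'$ consist of the first $\lceil s/\log p\rceil$ draws. Subtracting a constant from $f$ does not change the centered response, so we assume $\E\varphi(Z)=0$.

\begin{lemma}\label{lem:good}
With probability tending to one over $S$, Assumption \ref{as:design} holds and, uniformly in $j,l\le p$:
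\begin{itemize}
\item[(a)] $|u_j-\sqrt{s/n}\,x_j|=o(\sqrt{s/n})$;
\item[(b)] $\ip{h_j}{h_l}-(s/n)1\{j=l\}\lll1$, and $\sum_{a\in S'}h_{ja}^2=o(1/\log p)$;
\item[(c)] $\|\Omega-\xi^2I\|\lll n/s$;
\item[(d)] $\ip{u_j}{m}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assumption \ref{as:design}(a) follows from Lemma \ref{lem:gram}. Assumption \ref{as:design}(b) follows from Bernstein's inequality, because $\E K=XX\T/p$.

For each $t$, the set $S\setminus\{J_t\}$ is uniform among sets of size $s-1$. So Lemma \ref{lem:local} applies to all these sets simultaneously. If $P$ projects on the columns in $S\setminus\{j\}$, we obtain for every $j$
\[
|Px_j|^2\le s/n+C\Delta_0,\qquad \|\widetilde X_j\|_\infty\le C\Delta_0\sqrt n .
\]
The first bound proves (a). Lemma \ref{lem:gram} gives $|P\mathrm e_i|^2\lesssim s/n$, and $|\widetilde X_{ij}|\le|X_{ij}|+|P\mathrm e_i|\,|PX_j|$. Hence
\[
\frac{\|\widetilde X_j\|_\infty}{\sqrt s}\lesssim\min\Big\{\Delta_0\sqrt{\frac ns},\ \frac1{\sqrt s}+\sqrt{\frac sn}+\sqrt{\Delta_0}\Big\}\lesssim\frac1{\sqrt s}+\sqrt{\Delta_0}.
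\]
This is Assumption \ref{as:design}(c).

For (b), $\ip{h_j}{h_l}$ is a sampled sum with mean $(s/n)1\{j=l\}+O(\Delta_0)$. Its terms are bounded by $\delta^2$, and their variances sum to $O(\delta^2s/n)$. Apply Bernstein's inequality, and repeat with $S'$ in place of $S$.

For (c), put $K_t=s^{-1}\sum_{t'\le t}X_{J_{t'}}X_{J_{t'}}\T$. Then
\[
Q=\frac2s\sum_t(X_{J_t}X_{J_t}\T)\circ K_{t-1}.
\]
Stop the sum when $\|K_{t-1}\|>2n/s$. By Lemma \ref{lem:gram}, with probability tending to one this never happens. Before stopping, each term has norm $\lesssim n/s^2$. The matrix Azuma inequality \cite{Tr} bounds a sum of $s$ symmetric $n\times n$ martingale differences of norm at most $a$ by $Ca\sqrt{s\log p}$, with probability $1-O(1/p)$. So the martingale part of $Q$ is $\lesssim s^{-1/2}n/s$.

For the predictable part, $\E_{t-1}X_{J_t}X_{J_t}\T=I+E_t$ with $\|E_t\|\le C(\delta+n/p)$. Schur's inequality gives
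\[
\|E_t\circ K_{t-1}\|\le\|E_t\|\max_i(K_{t-1})_{ii}\lll n/s .
\]
Thus $Q$ is a diagonal matrix up to an error of norm $\lll n/s$. Since $Q_{ii}-1\lll1$, (c) follows.

For (d), let $v=s^{-1}\sum_{a\in S}\Xi_a$, so that $v_i=K_{ii}-1$. Assumption \ref{as:frame} gives $\E|v|^2=O(n/s)$. Taylor expansion gives $m_i-c_2v_i/2\lesssim v_i^2$, and $|c_2|\le\sqrt2\,\xi$. The quadratic error contributes $\lesssim\|u_j\|_\infty|v|^2$, which is negligible. By (a), it remains to bound
\[
\sqrt{s/n}\,\ip{x_j}{v}=(sn)^{-1/2}\sum_{a\in S}\ip{x_j}{\Xi_a}.
\]
This sum has mean at most $\sqrt{s/n}\,|\Xi\one|/p\to0$ in absolute value. Its terms are $\lesssim s^{-1/2}$, and their variances sum to at most $\|\Xi\|^2/(np)\le\delta$. Bernstein's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Condition on a support as in Lemma \ref{lem:good}, and fix $\ell\in\R$. Write $\mathcal M(\ell)$ for the quantity in \eqref{kkt}.

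\emph{The comparison model.} Under \eqref{surrogate}, for $j\notin S$ and $a\in S$,
\[
T_j=\ip{u_j}{m+W}+\ell\ip{\hS^{-1}h_j}{\sigma},\qquad
\check\beta_a=(c_0-\ell)\sigma_a+T_a,
\]
where $T_a$ is defined by the same formula as $T_j$. By Lemmas \ref{lem:gram} and \ref{lem:good}, $|\hS^{-1}h_j-h_j|=o((\log p)^{-1/2})$. So Hoeffding's inequality and Lemma \ref{lem:good}(d) give, uniformly in $j\le p$,
\[
T_j=T_j'+o_P(1),\qquad T'_j=\ip{u_j}{W}+\ell\ip{h_j}{\sigma}.
\]
By Lemma \ref{lem:good}(a)--(c),
\begin{equation}\label{covT}
\E T_j'T_l'=(\xi^2+\ell^2)\frac sn\,1\{j=l\}+o(1/\log p).
\end{equation}
Put $\zeta(\ell)=\{2(\xi^2+\ell^2)/\alpha\}^{1/2}$. Each $T'_j$ is sub-Gaussian with variance proxy equal to its variance. A union bound gives
\[
\max_{j\notin S}|T'_j|\le\zeta(\ell)+o_P(1),\qquad \max_{a\in S}|T'_a|\le\sqrt\theta\,\zeta(\ell)+o_P(1).
\]

For the lower bounds, note that $\|h_j\|_\infty\le\delta$. Given $W$, apply Lemma \ref{lem:indep} with $e=\sigma$, rescaling as in the proof of Proposition \ref{prop:max}. This replaces $(T'_j)$ by a Gaussian vector with covariance \eqref{covT}, at a cost of $o(1)$ in maxima and probabilities. The Sudakov--Fernique inequality and Gaussian concentration now give $\max_{j\notin S}T'_j\ge\zeta(\ell)-o_P(1)$.

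On the support, delete from each $T_a'$ the terms involving $\sigma_{S'}$. By Lemma \ref{lem:good}(b), this changes each $T'_a$ by $o_P(1)$, uniformly in $a$, and preserves \eqref{covT}. Now condition on $\sigma_{S'}$ and repeat the argument. Since $\log|S'|/\log p\to\theta$, we get $\max_{a\in S'}(-\sigma_aT'_a)\ge\sqrt\theta\,\zeta(\ell)-o_P(1)$. Hence, in probability,
\begin{equation}\label{limit}
\mathcal M(\ell)\to\mu(\ell):=\max\{\zeta(\ell)-\ell,\ \ell+\sqrt\theta\,\zeta(\ell)-c_0\}.
\end{equation}

\emph{The single index model.} By Remark \ref{rem:transfer}, \eqref{limit} also holds under \eqref{SIM}. Centering the response changes $\mathcal M$ by at most $|\bar Y|\max_j\|u_j\|_1\le C|\ip{u_0}{Y}|$, where $u_0=(\sqrt s/n)\one$ is diffuse. We check that $\ip{u_0}{Y^\circ}\to0$ in probability. First, $\ip{u_0}{m}\to0$ as in Lemma \ref{lem:good}(d), because $\sum_iv_i=0$. Second, $u_0\T\Omega u_0\to0$. Third, $|A\T u_0|^2$ has mean $O(s/n)$ over $S$. Proposition \ref{prop:max} now gives $\ip{u_0}{Y}\to0$, so \eqref{limit} holds for the centered response.

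\emph{The threshold.} If $\alpha\le2$, then $\zeta(\ell)>\ell$ for all $\ell$. If $\alpha>2$, then for $\ell\ge0$ the first term of $\mu$ is positive below $\ell_0=\xi\sqrt{2/(\alpha-2)}$ and negative above it. The second term is increasing, and equals $(1+\sqrt\theta)\ell_0-c_0$ at $\ell_0$. This value is negative if $\alpha>\alpha^*$ and positive if $\alpha<\alpha^*$.

So if $\alpha>\alpha^*$, then $\mu<0$ on an open interval to the right of $\ell_0$, and \eqref{kkt} gives i. If $\alpha<\alpha^*$, then $\min_{\ell\ge0}\mu(\ell)>0$. The function $\mathcal M(\ell)$ is convex, so the convergence in \eqref{limit} is uniform on compact sets \cite{Po}. Since $\mu(\ell)\to\infty$, convexity also shows that, with probability tending to one, $\mathcal M$ is increasing beyond some fixed point. Hence $\P\{\inf_{\ell\ge0}\mathcal M(\ell)>0\}\to1$, and \eqref{kkt} gives ii.
\end{proof}

\section{Proofs of the Corollaries}

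\begin{proof}[Proof of Corollary \ref{cor:rough}]
With probability tending to one, $\sign(\beta_S)=\sigma$. Put $z=A\sigma$, $\varphi(z)=\E f(z+\tau Z)$ and $V_\tau(z)=\Var f(z+\tau Z)$. The $k$th derivatives of $\varphi$ and $V_\tau$ are $O(\tau^{-k})$. So the noiseless model with response $\varphi(z)$ satisfies Assumption \ref{as:link}, and its constants converge to $c_0$ and $\xi$. Hence \eqref{limit} holds for it. It remains to show that $\max_{0\le j\le p}|\ip{u_j}{e}|\to0$ in probability, where
\[
e_i=f(z_i+\tau G_i)-\varphi(z_i),\qquad G=Ag .
\]

Since $f$ has bounded variation, $\E V_\tau(Z)=O(\tau)$. The proof of \eqref{varconc} applies to $V_\tau$. So with probability tending to one, $\sum_iu_{ji}^2V_\tau(z_i)\le C\tau s/n$ for all $j$.

The Gaussian vector $G$ has unit variances and covariance $K\preceq\kappa I$, where $\kappa=2n/s$. In this situation the Gaussian Brascamp--Lieb inequality \cite[Theorem 1]{CDP} states that
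\[
\E\prod_ih_i(G_i)\le\prod_i\{\E h_i(G_i)^\kappa\}^{1/\kappa}
\]
for all nonnegative measurable $h_i$. Take $\vartheta=\pm(\log p)^{3/2}$. Since $u_j$ is diffuse, $|\kappa\vartheta u_{ji}e_i|\le1$. Therefore
\[
\E\big[e^{\vartheta\ip{u_j}{e}}\,\big|\,\sigma\big]\le\exp\Big\{\kappa\vartheta^2\sum_iu_{ji}^2V_\tau(z_i)\Big\}\le p^C .
\]
Markov's inequality and a union bound give $\max_j|\ip{u_j}{e}|=O_P((\log p)^{-1/2})$. So \eqref{limit} holds for $Y$, and the last step in the proof of Theorem \ref{thm:sharp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Suppose first that $\mathsf x$ is symmetric. Multiply each row of $X$ and its response by an independent random sign. This leaves \eqref{LASSO} and the law of the design unchanged. The new data follow a SIM that satisfies Assumption \ref{as:link}, has the same $c_0$, and has mean function $\{\varphi(z)-\varphi(-z)\}/2$. We may thus assume that $\varphi$ is odd, so that $m=0$ and $\Omega=\xi^2I$.

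By (a), the sample covariance of the variables in $S\cup\{j\}$ is within $C\sqrt{s/n}$ of its mean in operator norm, with probability at least $1-2e^{-s}$ \cite{Ve}. With probability tending to one this holds for all $j$, and also after deleting any one row. By (b), $\|\Sigma_{SS}^{-1}\|\le D$. Hence
\[
\|\hS^{-1}-\Sigma_{SS}^{-1}\|+\max_{j\notin S}|w_j-\Sigma_{SS}^{-1}\Sigma_{Sj}|\le C\sqrt{s/n}.
\]

We verify Assumption \ref{as:design}. Part (a) is now clear. For part (b), the diagonal of $K$ is controlled by hypothesis (c). Given row $l$, each off-diagonal entry $K_{il}$ is sub-Gaussian with norm $\lesssim s^{-1/2}$. For part (c), $|\widetilde X_{ij}|$ is at most the absolute residual at row $i$ of the same regression fitted without row $i$. That fit has coefficients of bounded norm and is independent of row $i$. So $\widetilde X_{ij}\lesssim1$ for all $i,j$, with probability tending to one.

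Under \eqref{surrogate}, Gaussian and Hoeffding tail bounds give, with probability tending to one,
\begin{align*}
\max_{j\notin S}|T_j|&\le\ell(1-\kappa)+C(\xi+\ell)\sqrt{s\log p/n},\\
\min_{a\in S}\sigma_a\check\beta_a&\ge c_0b_0-\ell D-C(\xi+\ell)\sqrt{s\log p/n}.
\end{align*}
Take $\ell=c_0b_0/(2D)$, and let $n/(s\log p)$ be large. Then $\mathcal M^\circ$ is below a negative constant with probability tending to one. Remark \ref{rem:transfer} and \eqref{kkt} complete the proof.
\end{proof}

\end{document}
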